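\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\operatorname{K}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gl}{\operatorname{gl}_1}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
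\newcommand{\bV}{\mathbf{V}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Artin reciprocity before $K(1)$-localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An idele class and a Galois automorphism of a global field $F$ each determine a map of spectra from $\K(F)$ to the units of the $p$-complete sphere. Clausen proved that the $K(1)$-localizations of these maps agree exactly when the two elements correspond under the $p$-primary Artin map, and he conjectured that the localization is unnecessary. We prove this conjecture for all finite, local and global fields of characteristic different from $p$. We also show that the localization does lose information: if $F$ contains the $p$-th roots of unity, then some nonzero map from $\K(F)$ to the units vanishes both $K(1)$-locally and on homotopy groups.
\end{abstract}

\section*{Introduction}

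Let $F$ be a finite, local or global field, and let $C_F$ be $\ZZ$, $F^\times$ or the idele class group respectively. Class field theory provides a homomorphism
$$\Art_F:C_F\rightarrow G_F^{ab},$$
which we normalize using the arithmetic Frobenius. The main theorem of \cite{C2} recovers all these homomorphisms from one natural transformation
$$\Art_{\mathcal P}:\K(\lc_{\mathcal P})\rightarrow \operatorname{dK}^{\operatorname{Sel}}(\mathcal P).$$
Here $\mathcal P$ is a small $\ZZ$-linear stable $\infty$-category, and $\lc_{\mathcal P}$ is its category of locally compact modules.

Fix a prime $p$ and write $\Sph$ for the $p$-complete sphere. When $p$ is invertible in $\mathcal P$, the $p$-adic part of the target is the spectrum of maps from $\K(\mathcal P)$ to $L_{K(1)}\Pic(\Sph)$. The theorem of \cite{C2} therefore concerns only the first chromatic layer of the sphere. The purpose of this paper is to remove the functor $L_{K(1)}$.

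\begin{definition}
For a ring $R$, let
$$\Pi(R)=[\K(R),\Omega\Pic(\Sph)]=[\K(R),\gl\Sph]$$
be the group of homotopy classes of maps from the connective K-theory of $R$ to the spectrum of units of $\Sph$. We write it additively.
\end{definition}

When $F$ has characteristic different from $p$, Clausen describes two ways of producing elements of $\Pi(F)$. An element $c\in C_F$ gives a class $A_F(c)$, through locally compact modules and the real and $p$-adic J-homomorphisms. An element $g\in G_F$ gives a class $E_F(g)$, through its action on the \'etale spheres $V_{\overline F}/(V_{\overline F}-0)$ of $F$-vector spaces $V$. We recall both constructions in Section \ref{secJ}.

Let $\Gamma_F$ be the Galois group over $F$ of the compositum of $F(\mu_p)$ with the maximal abelian pro-$p$ extension of $F$. Our main theorem is as follows.

\begin{theorem}\label{main}
On $\ZZ[1/p]$-linear categories $\mathcal P$, the transformation $\Art_{\mathcal P}$ lifts to a natural transformation
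$$A_{\mathcal P}:\K(\lc_{\mathcal P})\rightarrow\operatorname{map}(\K(\mathcal P),\Pic(\Sph))$$
with the following property. For every finite, local or global field $F$ of characteristic $\neq p$, the composite
$$C_F\rightarrow\pi_1\K(\lc_F)\overset{\pi_1A}{\longrightarrow}\Pi(F)$$
equals $E_F\circ\Art_F$. Moreover $E_F$ factors through an injection $\Gamma_F\rightarrow\Pi(F)$. Consequently
$$A_F(c)=E_F(g)\quad\Longleftrightarrow\quad \Art_F(c)\text{ and }g\text{ have the same image in }\Gamma_F.$$
\end{theorem}

The lift $A_{\mathcal P}$ is indicated in \cite[Remark 4.8]{C2}, and the last assertion is the conjecture made there. The extension $F(\mu_p)$ appears because $\pi_0\gl\Sph=\ZZ_p^\times$ contains $\mu_{p-1}$, which $K(1)$-localization discards. In characteristic zero, letting $p$ vary recovers all of $G_F^{ab}$.

The heart of the matter is the case of a finite field $k$. A finite set determines a stable self-map of the sphere whose degree is its cardinality. Applied to the underlying sets of $k$-vector spaces, this gives a class $J_k\in\Pi(k)$.

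\begin{theorem}\label{finite}
For every finite field $k$ of characteristic $\neq p$, we have $E_k(\Frob)=J_k$ in $\Pi(k)$.
\end{theorem}

This is the problem to which \cite{C2} reduces the finite field case, referring to \cite[Conjecture 4.5]{C1}. We prove it by deforming the Frobenius endomorphism of a vector space to a Lang isogeny. The zeros of the latter are simple and are indexed by the elements of the vector space. The global case of Theorem \ref{main} then follows by weak approximation, and the local case follows from the global one.

In the $K(1)$-local theorem, the map from the pro-$p$ completion of $G_F^{ab}$ is an isomorphism. It is natural to hope that $E_F$ is surjective too, and that Theorem \ref{main} holds because localization loses nothing. Both hopes are false.

\begin{theorem}\label{exotic}
Let $F$ be any field of characteristic $\neq p$ which contains a primitive $p$-th root of unity. Then there is a nonzero class $e\in\Pi(F)$ which induces zero on homotopy groups and whose $K(1)$-localization is zero. If $F$ is finite, local or global, then $e$ is not in the image of $E_F$.
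\end{theorem}

For $p=2$ the condition on roots of unity is automatic. So the injection in Theorem \ref{main} cannot be improved to an isomorphism in general. We do not determine its cokernel.

\begin{remark}
The map $J_k$ is the ``discrete models'' map of Quillen and Tornehave; see \cite{May} and \cite[\S3.1]{C1}. The Galois action on \'etale spheres comes from the work of Quillen \cite{Qu} and Sullivan \cite{Sul} on the Adams conjecture, whose spectrum-level form is treated by Friedlander \cite{Fr}. That work shows that the J-homomorphism is invariant under Frobenius up to homotopy. Theorem \ref{finite} identifies the homotopy after restriction to $\K(k)$.
\end{remark}

\begin{remark}
Duality theorems related to $\Art_{\mathcal P}$ have been proved by Blumberg--Mandell \cite{BlM}, Cho \cite{Cho} and Braunling \cite{Br}, and Matsukawa \cite{Mat} studies a version for division algebras. These works use $K(1)$-local or Selmer K-theory. Clausen \cite{C3} has given a second proof of his reciprocity law for J-homomorphisms. We use that law as an input (Theorem \ref{product}), together with the classical Artin maps, so we are not giving a new proof of class field theory. We say nothing about fields of characteristic $p$, where the construction of \cite{C2} uses topological cyclic homology instead of $K(1)$-localization.
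\end{remark}

\tableofcontents

\section{J-homomorphisms and their symmetries}\label{secJ}

In this section we set up the classes $A_F(c)$ and $E_F(g)$ and record their formal properties. Both constructions are taken from \cite{C2}.

\subsection{Maps to the units}

For a spectrum $X$, put $\Pi(X)=[X,\gl\Sph]$.

\begin{lemma}\label{profinite}
\begin{enumerate}
\item The group $\Pi(X)$ is naturally profinite, and $\Pi$ takes filtered colimits of spectra to limits of profinite groups.
\item If $X$ is connective, then $\Pi(X)=\Pi_p(X)\times\operatorname{Hom}(\pi_0X,\mu_{p-1})$. The group $\Pi_p(X)$ is pro-$p$, and $\Pi_p$ takes mod $p$ equivalences to isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
The spectrum $\gl\Sph$ is the limit of the spectra $(\gl\Sph)/m$. These have finite homotopy groups, so each is its own double Brown--Comenetz dual. Hence $\gl\Sph$ is the Brown--Comenetz dual of a torsion spectrum $T$, and $\Pi(X)=\operatorname{Hom}(\pi_0(X\otimes T),\mathbb Q/\ZZ)$. This proves 1. For 2, note that $\gl\Sph$ is the product of its $p$-completion and $H\mu_{p-1}$.
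\end{proof}

\subsection{The locally compact J-homomorphism}

Recall that $\lc_\ZZ$ is the bounded derived $\infty$-category of second countable locally compact abelian groups, that $\lc_{\mathcal P}=\operatorname{Fun}_\ZZ(\mathcal P,\lc_\ZZ)$, and that $\lc_R=\lc_{\operatorname{Perf}(R)}$. In \cite{C1} Clausen constructs maps
$$J_\RR:\K(\RR)\rightarrow\Pic(\Sph),\qquad J_{\ZZ_p}:\K(\ZZ_p)\rightarrow\Pic(\Sph),$$
and a homotopy between their restrictions to $\K(\ZZ)$; see \cite[Theorem 1.1]{C2}. Let us spell out how these give a map
$$J:\K(\lc_{\ZZ[1/p]})\rightarrow\Pic(\Sph).$$

Put $\K^c(\mathcal P)=\varprojlim_n\K(\mathcal P\otimes_\ZZ\ZZ/p^n)$, and let $\K^\flat$ be the fiber of $\K\to\K^c$. This is a localizing invariant which agrees with $\K$ on $\ZZ[1/p]$-linear categories. By \cite[Theorem 3.4]{C2}, the value of a localizing invariant on $\lc_\ZZ$ is the cofiber of the map from its value on $\ZZ$ to its value on $\RR$. So we get
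$$\K(\lc_{\ZZ[1/p]})=\K^\flat(\lc_{\ZZ[1/p]})\rightarrow\K^\flat(\lc_\ZZ)\simeq\K(\RR)\sqcup_{\K(\ZZ)}\K^c(\ZZ).$$
The map $\K(\ZZ_p)\to\K^c(\ZZ)$ is an isomorphism in degrees $\leq1$. It is an equivalence mod $p$ by continuity \cite[Theorem 2.6]{C2}, and modulo the other primes by rigidity \cite{Ga}. Its cofiber is therefore rational and $2$-connective. Since $\tau_{\geq1}\Pic(\Sph)$ is profinitely complete, $J_{\ZZ_p}$ extends uniquely to $\K^c(\ZZ)$. Clausen's data now define a map from the pushout to $\Pic(\Sph)$, and hence $J$.

\begin{definition}
For $\mathcal P$ linear over $\ZZ[1/p]$, define $A_{\mathcal P}$ to be the adjoint of
$$\K(\lc_{\mathcal P})\otimes\K(\mathcal P)\rightarrow\K(\lc_{\ZZ[1/p]})\overset{J}{\longrightarrow}\Pic(\Sph),$$
where the first map is induced by evaluation. For a $\ZZ[1/p]$-algebra $R$, write $A_R:\pi_1\K(\lc_R)\to\Pi(R)$ for the resulting homomorphism.
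\end{definition}

The cyclotomic trace identifies $L_{K(1)}\K^c(\ZZ)$ with $L_{K(1)}\operatorname{TC}(\ZZ)$. The three pieces of data above then localize to the first three of the four pieces which define the fundamental class in \cite[\S4]{C2}. The fourth plays no role for $\ZZ[1/p]$-linear categories. Thus $A_{\mathcal P}$ lifts $\Art_{\mathcal P}$.

We also write $A_F$ for the composite of $A_F$ with the map $C_F\to\pi_1\K(\lc_F)$ of \cite[Corollary 3.29]{C2}. The latter map has the following properties (\cite[Remark 0.3 and Proposition 3.32]{C2}).
\begin{itemize}
\item[(L1)] If $F$ is global, the class of an idele $x$ is the class of the automorphism $x$ of the object $\Aff_F$.
\item[(L2)] If $F_v$ is a completion of $F$, the forgetful functor $\lc_{F_v}\to\lc_F$ sends the class of $x\in F_v^\times$ to the class of the idele which is $x$ at $v$ and $1$ elsewhere.
\item[(L3)] If $F_v$ is non-archimedean, with integers $\OO_v$ and residue field $k(v)$, then $x\in F_v^\times$ and $v(x)\in C_{k(v)}$ have the same image in $\pi_1\K(\lc_{\OO_v})$.
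\end{itemize}

Now let $k$ be a finite field of characteristic $\neq p$. For a finite set $\Lambda$ consider the composite
\begin{equation}\label{count}
\Sph\longrightarrow\Sph^\Lambda\overset{\sim}{\longleftarrow}\Sph\otimes\Lambda_+\longrightarrow\Sph.
\end{equation}
The outer maps are induced by $\Lambda\to\ast$. The middle map is the norm equivalence, adjoint to the Kronecker pairing $\Lambda_+\wedge\Lambda_+\to S^0$. This construction is symmetric monoidal in $\Lambda$ for the cartesian product. Letting $\Lambda$ run over finite-dimensional $k$-vector spaces and group completing defines $J_k\in\Pi(k)$.

\begin{theorem}[Clausen's product formula]\label{product}
For every finite field $k$ of characteristic $\neq p$, we have $A_k(1)=J_k$.
\end{theorem}

This comes from \cite[Theorem 5.1]{C1}, and is recorded in this form in \cite[Remark 4.8]{C2}. It is the only property of $J$ that we will use. It also fixes our sign convention: replacing $J$ by $-J$ would replace the arithmetic Frobenius by the geometric one throughout.

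\subsection{The \'etale J-homomorphism}

For a qcqs $\ZZ[1/p]$-scheme $Y$, let $C(Y)$ be the $E_\infty$-ring
$$C(Y)=\varprojlim_m R\Gamma(Y_{et};\tau_{\leq m}S)^\wedge_p,$$
where $S$ is the sphere spectrum. A \emph{pair} $(Y,Z)$ is such a scheme together with a closed subset having quasi-compact complement. A map of pairs $f:(Y,Z)\to(Y',Z')$ is a map of schemes with $f^{-1}(Z')\subset Z$. Pairs form an ordinary symmetric monoidal category under $(Y\times Y',Z\times Z')$. Put
$$C(Y,Z)=\operatorname{fib}\big(C(Y)\to C(Y-Z)\big).$$
The functor taking $(Y,Z)$ to the pointed Zariski sheaf $Y/(Y-Z)$ is symmetric monoidal, and $C$ is a sheaf of $E_\infty$-rings. So $C(-,-)$ is a contravariant lax symmetric monoidal functor from pairs to $p$-complete spectra. All tensor products and colimits of $p$-complete spectra will be $p$-completed. We need two standard facts.

\begin{itemize}
\item[(C1)] A map of pairs which induces an isomorphism on $H^*_Z(Y_{et};\FF_p)$ induces an equivalence on $C$. In particular $C$ is $\Aff^1$-invariant, and $C(Y,Z)$ is unchanged if $Y$ is replaced by an open neighborhood of $Z$, or by the localization of an affine $Y$ along $Z$.
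\item[(C2)] Let $B$ be a strictly henselian local $\ZZ[1/p]$-algebra, and let $\bV$ be a vector bundle of rank $n$ over $\Spec B$. Then $C(\bV,0)$ is a $p$-complete sphere of dimension $-2n$, with homology $\ZZ_p(-n)$. Base change along any homomorphism of such rings induces an equivalence, and so does the product $C(\bV,0)\otimes C(\bV',0)\to C(\bV\oplus\bV',0)$.
\end{itemize}

Fact (C1) follows by d\'evissage along the Postnikov tower of $S/p$. For (C2), relative purity \cite[XVI, \S3]{SGA4} gives $R\Gamma_0(\bV;M)=M(-n)[-2n]$ for every finite abelian $p$-group $M$. Hence $C(\bV,0)$ is bounded below with mod $p$ homology $R\Gamma_0(\bV;\FF_p)$, and all the assertions can be checked there.

Let $R\to B$ be a ring homomorphism with $B$ as in (C2). For a finitely generated projective $R$-module $V$, let $\bV_B$ be the associated vector bundle over $\Spec B$. Then $V\mapsto C(\bV_B,0)$ is symmetric monoidal with invertible values, so it defines a map $\K(R)\to\Pic(\Sph)$. A symmetric monoidal automorphism $\gamma$ of this functor is a loop in the space of such maps. It therefore has a class $[\gamma]\in\Pi(R)$.

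\begin{definition}
An $R$-algebra automorphism $g$ of $B$ acts on $C(\bV_B,0)$ by pullback along $\id\times\Spec g$. Define $E_R(g)=-[g^*]\in\Pi(R)$. For a field $F$ we take $B$ to be a separable closure $\overline F$.
\end{definition}

The sign is there because $C(\bV_B,0)$ is the dual of the \'etale sphere used in \cite[Remark 2.40]{C2}. Clearly $E_R$ is a homomorphism.

\begin{proposition}\label{Eprops}
\begin{enumerate}
\item On $\pi_0$, the map $E_R(g)$ sends $1$ to the cyclotomic character $\chi(g)\in\ZZ_p^\times$.
\item Suppose given compatible homomorphisms $f:R\to R'$ and $h:B\to B'$, and automorphisms $g,g'$ with $hg=g'h$. Then $E_R(g)=E_{R'}(g')\circ\K(f)$.
\item For a field $F$, the map $E_F:G_F\to\Pi(F)$ is continuous. In particular it factors through $G_F^{ab}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Claims 1 and 2 follow from (C2).

For 3, put $G=G_F$ and let $D$ be the ring of locally constant functions $G\to\overline F$. There are two $F$-algebra maps $\overline F\to D$, sending $x$ to $(g\mapsto x)$ and to $(g\mapsto gx)$. Each identifies $\Spec D$ with $G\times\Spec\overline F$. \'Etale cohomology commutes with cofiltered limits along affine maps, so each gives a symmetric monoidal equivalence
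$$\Sph^G\otimes C(\bV_{\overline F},0)\simeq C(\bV_D,0),\qquad \Sph^G:=C(\Spec D).$$
Here $\pi_j\Sph^G$ is the group of continuous functions $G\to\pi_j\Sph$. Comparing the two equivalences gives a map $\K(F)\to\gl(\Sph^G)$ whose value at $g\in G$ is $E_F(g)$.

As $U$ runs over the open subgroups of $G$, consider the map
$$\varinjlim_U\prod_{G/U}\gl\Sph\rightarrow\gl(\Sph^G).$$
It is an isomorphism on positive homotopy groups. On $\pi_0$ it is the inclusion of the locally constant functions in the continuous functions $G\to\ZZ_p^\times$, which has uniquely divisible cokernel. So it is an equivalence mod $m$ for every $m\geq1$. It follows that for any map $X\to\K(F)$ from a finite spectrum, the image of $E_F(g)$ in $\Pi(X)/m$ is a locally constant function of $g$. By Lemma \ref{profinite}, $\Pi(F)$ is the limit of these finite groups.
\end{proof}

\section{Frobenius and the Lang isogeny}\label{secfinite}

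In this section we prove Theorem \ref{finite}. Let $k=\FF_q$, and let $\mathcal V$ be the groupoid of finite-dimensional $k$-vector spaces under direct sum. For $V\in\mathcal V$, write $\bV$ for the associated affine space over $\overline k$. Let $\Fr:\bV\to\bV$ be the $\overline k$-morphism which raises coordinates to the $q$-th power in any $k$-basis. It is additive and natural in $V$.

Choose $a\in\overline k$ with $a^{q-1}=-1$, and put
$$L=\id+\Fr:\bV\to\bV,\qquad\Lambda=\Lambda_V=aV\subset\bV(\overline k).$$
Then $L$ is a Lang isogeny with kernel $\Lambda$. Multiplication by $a$ identifies $V$ with $\Lambda$, naturally and compatibly with direct sums. Note that the order of $\Lambda$ is prime to $p$.

\subsection{Systems of pairs}

We have to compare maps of spectra, so all our homotopies must be symmetric monoidal in $V$. We arrange this by working with strictly commutative diagrams of schemes.

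A \emph{system} is an oplax symmetric monoidal functor from $\mathcal V$ to pairs. In every example, the structure maps $Y_{V\oplus W}\to Y_V\times Y_W$ are induced by the projections of $V\oplus W$ and by the diagonal of any auxiliary copy of $\Aff^1$. Applying $C$ to a commutative diagram of systems gives a commutative diagram in the $\infty$-category $\mathcal A$ of lax symmetric monoidal functors from $\mathcal V$ to $p$-complete spectra. Equivalences in $\mathcal A$ can be checked one $V$ at a time. Our basic system is
$$P=(\bV,0).$$

\begin{lemma}\label{geomfrob}
We have $E_k(\Frob)=[\Fr^*]$, where $\Fr^*$ is regarded as an automorphism of $C(P)\in\mathcal A$.
\end{lemma}
\begin{proof}
The composite of $\Fr$ with $\id\times\Spec(\Frob)$ is the absolute $q$-power Frobenius of $\bV$. For $U\to Y$ \'etale the relative Frobenius is an isomorphism, naturally in $U$ and $Y$. Hence the absolute Frobenius is naturally isomorphic to the identity of the \'etale topos of $Y$. It therefore acts as the identity on the $E_\infty$-ring valued functor $C$, and so on $C(P)$. Thus $[\Fr^*]+[\Frob^*]=0$.
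\end{proof}

Some of our systems carry an action of $\Lambda_V$. By this we mean that they extend, as oplax symmetric monoidal functors, to the groupoid $\mathcal V'$ which has the same objects as $\mathcal V$ and automorphism groups $\Lambda_V\rtimes\operatorname{GL}(V)$. We use the same language for objects $M\in\mathcal A$. The homotopy orbits $M_{h\Lambda}$ are the left Kan extension along the symmetric monoidal functor $\mathcal V'\to\mathcal V$. So $M_{h\Lambda}$ again lies in $\mathcal A$, and it receives a map from $M$. If the action is trivial then this map is an equivalence, since $\Lambda$ has order prime to $p$.

\begin{definition}
Let $M\in\mathcal A$ carry a $\Lambda$-action, and let $\alpha,\beta:N\to M$ be maps in $\mathcal A$, not assumed equivariant. Write $\overline\alpha,\overline\beta:N\to M_{h\Lambda}$ for the composites. If $\overline\beta$ is an equivalence, define the \emph{ratio}
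$$(\alpha:\beta)=\overline\beta^{-1}\circ\overline\alpha\in\pi_0\operatorname{End}_{\mathcal A}(N).$$
\end{definition}

If $\gamma:M\to M'$ is equivariant, then
\begin{equation}\label{ratio}
(\gamma\alpha:\gamma\beta)=(\alpha:\beta)
\end{equation}
whenever both sides are defined. We will compute a single ratio in two ways.

\subsection{The deformation}

Define
$$\Phi:\bV\times\Aff^1\to\bV,\qquad\Phi(x,t)=\Fr(x)+t^{q-1}x.$$
We have $\Phi(ty,t)=t^qL(y)$ and $\Phi(x,0)=\Fr(x)$. So the zero set $Z$ of $\Phi$ is the union of the lines
$$\ell_\lambda=\{(t\lambda,t)\},\qquad\lambda\in\Lambda,$$
which meet only at the origin $o$. Let $Q$ be the system $(\bV\times\Aff^1,Z)$, with $\lambda\in\Lambda$ acting by
$$(x,t)\mapsto(x+t\lambda,t).$$
Both $\Phi$ and the projection $\pi(x,t)=x$ are maps of systems $Q\to P$.

\begin{lemma}\label{orbits}
The composite $C(P)\overset{\pi^*}{\longrightarrow}C(Q)\to C(Q)_{h\Lambda}$ is an equivalence.
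\end{lemma}
\begin{proof}
Fix $V$ and put $Y=\bV\times\Aff^1$. By $\Aff^1$-invariance, $\pi^*$ identifies with the middle vertical map in the map of fiber sequences
$$\xymatrix{C(Y,o)\ar[r]\ar@{=}[d]&C(Y,\ell_0)\ar[r]\ar[d]&C(Y-o,\ell_0-o)\ar[d]\\
C(Y,o)\ar[r]&C(Y,Z)\ar[r]&C(Y-o,Z-o).}$$
The bottom row is $\Lambda$-equivariant. It suffices to show that each outer term of the top row maps by an equivalence to the homotopy orbits of the term below it.

On the right, $Z-o$ is the disjoint union of the closed subsets $\ell_\lambda-o$ of $Y-o$, and $\Lambda$ permutes these simply transitively. So the lower term is induced from the upper one.

On the left, $C(Y,o)$ is a $p$-complete sphere. The group $\Lambda$ acts linearly on $Y$, so it fixes the Thom class and acts trivially on mod $p$ homology. Since its order is prime to $p$, the map $C(Y,o)\to C(Y,o)_{h\Lambda}$ is an equivalence.
\end{proof}

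Thus the ratio $(\Phi^*:\pi^*)$ is defined. We first compute it at $t=0$.

\begin{lemma}\label{atzero}
We have $(\Phi^*:\pi^*)=\Fr^*$.
\end{lemma}
\begin{proof}
The map $i:P\to Q$ given by $i(x)=(x,0)$ is equivariant for the trivial action on $P$. It satisfies $\Phi i=\Fr$ and $\pi i=\id$. Apply (\ref{ratio}) with $\gamma=i^*$.
\end{proof}

Next we compute it at $t=1$. Let $\bV^\circ$ be the spectrum of the local ring of $\bV$ at $0$, and let $P^\circ=(\bV^\circ,0)$. The natural map $\rho:P^\circ\to P$ induces an equivalence on $C$ by (C1). The only zero of $L$ on $\bV^\circ$ is $0$, so $L\rho$ is also a map of systems $P^\circ\to P$.

\begin{lemma}\label{lang}
The maps $\rho^*$ and $(L\rho)^*$ from $C(P)$ to $C(P^\circ)$ are homotopic in $\mathcal A$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $0\times\Aff^1$ in the coordinate ring of $\bV\times\Aff^1$. Let $Y$ be the spectrum of the localization of this ring at $1+I$. The pairs $H=(Y,0\times\Aff^1)$ form a system. By (C1), the projection $\operatorname{pr}:H\to P$ induces an equivalence on $C$.

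For $s=0,1$, the formula $j_s(x)=(x,s)$ defines a map $j_s:P^\circ\to H$ with $\operatorname{pr}\circ j_s=\rho$. Hence $j_0^*\simeq\rho^*(\operatorname{pr}^*)^{-1}\simeq j_1^*$.

Now put $\Psi(x,s)=x+s\Fr(x)$. In a $k$-basis its coordinates are $x_i(1+sx_i^{q-1})$, and the second factor is a unit on $Y$. So $\Psi$ is a map of systems $H\to P$. Since $\Psi j_0=\rho$ and $\Psi j_1=L\rho$, the claim follows.
\end{proof}

\begin{lemma}\label{atone}
The ratio $(\Phi^*:\pi^*)$ is an automorphism of $C(P)$ with class $J_k$.
\end{lemma}
\begin{proof}
Consider the system $(\Lambda\times\bV^\circ,\Lambda\times0)$, with $\Lambda$ acting by translation on the first factor. Its image under $C$ is $\Sph^\Lambda\otimes C(P^\circ)$. It has an equivariant map to $Q$ given by
$$\sigma(\lambda,x)=(\lambda+x,1).$$
Let $u:\Sph\to\Sph^\Lambda$ be the unit. Let $\delta:\Sph\to\Sph^\Lambda$ be the inclusion of the factor indexed by $0$, that is, the map $\Sph\simeq C(\Lambda,\{0\})\to C(\Lambda,\Lambda)$.

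We have $\Phi\sigma(\lambda,x)=L(\lambda+x)=L(x)$. Therefore
$$\sigma^*\Phi^*\simeq u\otimes(L\rho)^*\simeq u\otimes\rho^*,$$
using Lemma \ref{lang}.

On the other hand $\pi\sigma(\lambda,x)=\lambda+x$ vanishes only at $(0,0)$. So $\pi\sigma$ factors as
$$(\Lambda\times\bV^\circ,\Lambda\times0)\overset{\id}{\longrightarrow}(\Lambda\times\bV^\circ,\{0\}\times0)\longrightarrow P.$$
The inclusion of $P^\circ$ in the middle system as the component $\lambda=0$ induces an equivalence on $C$, and its composite with the second map is $\rho$. Therefore
$$\sigma^*\pi^*\simeq\delta\otimes\rho^*.$$

The norm equivalence $\Sph\otimes\Lambda_+\simeq\Sph^\Lambda$ is natural and symmetric monoidal in the finite set $\Lambda$, so it is equivariant. It identifies $\delta$ with the map induced by $\{0\}\subset\Lambda$, as one sees by restricting the Kronecker pairing. The projection $\Lambda\to\ast$ induces an equivalence $(\Sph\otimes\Lambda_+)_{h\Lambda}\simeq\Sph$, and under it $\overline\delta$ becomes the identity. So $(u:\delta)$ is defined and is exactly the composite (\ref{count}). By (\ref{ratio}),
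$$(\Phi^*:\pi^*)=(u\otimes\rho^*:\delta\otimes\rho^*)=(u:\delta)\otimes\id_{C(P)},$$
which has class $J_k$.
\end{proof}

Lemmas \ref{geomfrob}, \ref{atzero} and \ref{atone} together prove Theorem \ref{finite}.

\section{The Artin maps}

We now prove Theorem \ref{main}. All fields in this section have characteristic $\neq p$. For a finite field, Theorems \ref{product} and \ref{finite} give
\begin{equation}\label{finitecase}
A_k(1)=J_k=E_k(\Frob),
\end{equation}
so $A_k=E_k\circ\Art_k$. The passage to other fields follows the pattern of \cite[Lemma 4.5]{C2}. The difference is that Frobenius elements now control the classes only after restriction to rings of $S$-integers.

\subsection{Global fields}

Let $F$ be a global field. Let $S$ be a finite set of places containing the archimedean places and those over $p$. For a function field we allow $S=\emptyset$. Let $\OO_S$ be the ring of $S$-integers, so that $\OO_\emptyset$ is the field of constants. Write $\res_S:\Pi(F)\to\Pi(\OO_S)$ for restriction, and for $v\notin S$ write $\red_v:\K(\OO_S)\to\K(k(v))$ for reduction.

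\begin{lemma}\label{unramified}
If $x$ is an idele with $x_v=1$ for all $v\in S$, then
$$\res_SA_F(x)=\sum_{v\notin S}v(x_v)\cdot(J_{k(v)}\circ\red_v)=\res_SE_F(\Art_F(x)).$$
\end{lemma}
\begin{proof}
By naturality, $\res_SA_F(x)$ is obtained by applying $A_{\OO_S}$ to the image of $x$ in $\pi_1\K(\lc_{\OO_S})$. If $x$ is supported at a single place, the first equality follows from (L2), (L3) and (\ref{finitecase}).

For the first equality it remains to treat the case where $x$ is a unit of $\widehat\OO=\prod_{v\notin S}\OO_v$. Write $\Aff_F=F_S\times\Aff^S$ with $F_S=\prod_{v\in S}F_v$. Then $x$ acts trivially on $F_S$, and it acts on the exact sequence of locally compact $\OO_S$-modules
$$0\rightarrow\widehat\OO\rightarrow\Aff^S\rightarrow\Aff^S/\widehat\OO\rightarrow0.$$
The first term is compact and the last is discrete. As in \cite[Remark 0.3]{C2}, Eilenberg swindles with countable products and countable sums show that their automorphisms have trivial class in $\pi_1\K(\lc_{\OO_S})$. By (L1) and additivity, $x$ has trivial class as well.

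For the second equality, let $v\notin S$. Let $B\subset\overline F$ be a valuation ring lying over $v$, and let $g$ be in its decomposition group. The ring $B$ is strictly henselian, with residue field $\overline{k(v)}$. Applying Proposition \ref{Eprops}(2) to $B\to\overline F$ and to $B\to\overline{k(v)}$ gives
$$\res_SE_F(g)=E_{k(v)}(\overline g)\circ\red_v,$$
where $\overline g$ is the induced automorphism of the residue field. If $x$ is supported at $v$, then $\Art_F(x)$ is represented by such a $g$ with $\overline g=\Frob^{v(x_v)}$. So (\ref{finitecase}) proves the equality for ideles of finite support. A general $x$ is the limit of its finite truncations, and both $\Art_F$ and $E_F$ are continuous.
\end{proof}

\begin{proposition}\label{global}
For a global field $F$, we have $A_F=E_F\circ\Art_F$.
\end{proposition}
\begin{proof}
Put $\Delta=A_F-E_F\circ\Art_F:C_F\to\Pi(F)$. By Lemma \ref{unramified}, the homomorphism $\res_S\Delta$ factors through $F_S^\times/F^\times$. If $n$ is prime to the characteristic, the $n$-th powers are open in $F_S^\times$. Weak approximation then shows that $F_S^\times/F^\times$ is $n$-divisible.

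In characteristic zero the image of $\res_S\Delta$ is thus a divisible subgroup of a profinite group, so it is zero. Lemma \ref{profinite} gives $\Pi(F)=\varprojlim_S\Pi(\OO_S)$, and hence $\Delta=0$.

In positive characteristic, the same argument with $n$ a power of $p$ shows that the $\Pi_p$-component of $\Delta$ vanishes. The other component is detected by evaluation at $1\in\pi_0\K(F)$, and so by $\res_\emptyset$. But Lemma \ref{unramified} with $S=\emptyset$ applies to every idele, so $\res_\emptyset\Delta=0$.
\end{proof}

\subsection{Local fields}

\begin{proposition}\label{local}
For a local field $L$, we have $A_L=E_L\circ\Art_L$.
\end{proposition}
\begin{proof}
Write $L$ as a completion of a global field $F$, and let $L^h$ be the separable closure of $F$ inside $L$. Then $L^h$ is the filtered union of global fields $F'$, each of which has $L$ as a completion.

The map $G_L\to G_{L^h}$ is an isomorphism, by Krasner's lemma in the non-archimedean case and directly in the archimedean case. By the norm residue theorem, the mod $p$ motivic cohomology of a field of characteristic $\neq p$ is $H^i(-;\mu_p^{\otimes j})$ for $i\leq j$ and zero otherwise. The motivic spectral sequence therefore shows that $\K(L^h)\to\K(L)$ is a mod $p$ equivalence; see \cite[VI.4]{We}. This map is also an isomorphism on $\pi_0$. So Lemma \ref{profinite} gives
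$$\Pi(L)\simeq\Pi(L^h)\simeq\varprojlim_{F'}\Pi(F').$$

Let $x\in L^\times$, and let $x'$ be the idele of $F'$ which is $x$ at the place $L$ and $1$ elsewhere. By (L2), the image of $A_L(x)$ in $\Pi(F')$ is $A_{F'}(x')$. By Proposition \ref{Eprops}(2) and the compatibility of the local and global Artin maps, the image of $E_L(\Art_L(x))$ is $E_{F'}(\Art_{F'}(x'))$. These agree by Proposition \ref{global}.
\end{proof}

\subsection{The kernel of $E_F$}

The following completes the proof of Theorem \ref{main}.

\begin{proposition}\label{kernel}
For $F$ finite, local or global, $E_F$ factors through an injection $\Gamma_F\to\Pi(F)$. If $E_F(g)$ is zero on $\pi_0$ and has trivial $K(1)$-localization, then $g$ is trivial in $\Gamma_F$.
\end{proposition}
\begin{proof}
We have $\Pi(F)=\Pi_p(F)\times\mu_{p-1}$. By Proposition \ref{Eprops}, the first component of $E_F$ factors through the pro-$p$ completion $(G_F^{ab})^\wedge_p$, and the second is the mod $p$ cyclotomic character. So $E_F$ factors through $\Gamma_F$. The composite
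$$(G_F^{ab})^\wedge_p\rightarrow\Pi_p(F)\rightarrow[\K(F),\Omega L_{K(1)}\Pic(\Sph)]$$
is the edge map $e_F$ of \cite[Proposition 2.38 and Remark 2.40]{C2}. By \cite[Theorem 2.15]{C2}, it is an isomorphism for every field of virtual $p$-cohomological dimension at most $2$, which includes our fields. This proves the second assertion, and injectivity follows.
\end{proof}

\section{Classes which vanish $K(1)$-locally}

In this section we prove Theorem \ref{exotic}. Let $F$ be any field of characteristic $\neq p$ containing a primitive $p$-th root of unity.

Let $W$ be the ring of spherical Witt vectors of $\overline\FF_p$, with Frobenius automorphism $\varphi$. Its homotopy groups are $\pi_*\Sph\otimes_{\ZZ_p}W(\overline\FF_p)$. On every homotopy group of $\gl W$, the map $\varphi-1$ is surjective with kernel the corresponding homotopy group of $\gl\Sph$. So there is a fiber sequence
\begin{equation}\label{fiber}
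\Omega\gl W\overset{\partial}{\longrightarrow}\gl\Sph\overset{\iota}{\longrightarrow}\gl W\overset{\varphi-1}{\longrightarrow}\gl W.
\end{equation}

Choose an equivalence of ring spectra $\K(\overline F)^\wedge_p\simeq ku^\wedge_p$, as provided by Suslin \cite{Sus}. Let $b$ be the composite
$$\Sigma\K(F)\rightarrow\Sigma ku^\wedge_p\rightarrow\gl\Sph,$$
where the second map is the classical complex J-homomorphism. Our class is
$$e=\partial\circ\Omega(\iota b)\in\Pi(F).$$

\subsection{Vanishing}

\begin{lemma}\label{vanish}
The class $e$ is zero on homotopy groups and has trivial $K(1)$-localization.
\end{lemma}
\begin{proof}
The map $\partial$ is zero on homotopy groups because $\iota$ is injective on them.

Rezk's logarithm \cite{Re} is an equivalence $L_{K(1)}\gl R\simeq L_{K(1)}R$, natural in the $E_\infty$-ring $R$. It identifies the localizations of $\iota$ and $\varphi-1$ with those of the unit $\Sph\to W$ and of the additive map $\varphi-1:W\to W$. Choose $w\in\pi_0W$ with $\varphi(w)-w=1$. Then the unit factors as $(\varphi-1)\circ w$. So $L_{K(1)}\iota$ factors through $L_{K(1)}(\varphi-1)$, and $\partial\circ\Omega\iota$ is $K(1)$-locally null.
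\end{proof}

\subsection{Non-vanishing}

We use the Tate-valued Frobenius of \cite[IV.1]{NS}. The method is inspired by Carmeli's computation of strict Picard spectra \cite{Ca}. The input is a form of the Segal conjecture for $C_p$: the canonical map $W\to W^{tC_p}$ is an equivalence, and under it the Tate-valued Frobenius is $\varphi$. See \cite[\S6]{Yu} and \cite{Ca}.

For a spectrum $X$ and a space $B$, write $X^0(B)=[\Sigma^\infty_+B,X]$. Thus $(\gl W)^0(B)=W^0(B)^\times$, which we write additively. Let $B'\to B$ be a fibration with fiber $BC_p$. Applying the ring map $W^{BC_p}\to W^{tC_p}\simeq W$ fiberwise gives a homomorphism
$$r:(\gl W)^0(B')\rightarrow(\gl W)^0(B).$$
It commutes with $\varphi$ and is natural for pullback squares of such fibrations. For the projection $\operatorname{pr}:B\times BC_p\to B$ we have
\begin{equation}\label{segal}
r\circ\operatorname{pr}^*=\id,\qquad r\circ\operatorname{tr}=\varphi,
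\end{equation}
where $\operatorname{tr}$ is the transfer of the spectrum $\gl W$ along the cover $B\times EC_p\to B\times BC_p$. The second identity holds because this transfer is the total $p$-th power operation on units, whose image in $W^{tC_p}$ is the Tate-valued Frobenius.

\begin{lemma}\label{fixed}
Let $f:\Sigma\K(F)\to\gl W$ be any map of spectra. Then $\varphi f(z)=f(z)$ for every finite complex $B$ and every $z\in(\Sigma\K(F))^0(B)$.
\end{lemma}
\begin{proof}
Let $\lambda\in\K(F)^0(BC_p)$ be the class of a faithful character of $C_p$. For any space $B$ and any $z\in(\Sigma\K(F))^0(B)$, put
$$\theta(z)=rf(z\lambda)\in(\gl W)^0(B).$$
Naturality of $r$ for automorphisms of $C_p$ gives $rf(z\lambda^i)=\theta(z)$ for $0<i<p$. The transfer of $z$ is its product with the regular representation $\sum_{i=0}^{p-1}\lambda^i$. Since $f$ commutes with transfers, (\ref{segal}) gives
\begin{equation}\label{theta}
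\varphi f(z)=f(z)+(p-1)\theta(z).
\end{equation}
So it suffices to show that $\theta(z)=0$ when $B$ is finite.

Let $m:BC_p\times BC_p\to BC_p$ be the multiplication, so that $m^*\lambda=\lambda_1\lambda_2$. The square
$$\xymatrix{B\times BC_p\times BC_p\ar[r]^-{\id\times m}\ar[d]_{\operatorname{pr}_{12}}&B\times BC_p\ar[d]^{\operatorname{pr}}\\
B\times BC_p\ar[r]^-{\operatorname{pr}}&B}$$
is a pullback. Naturality of $r$ therefore gives $\theta(z\lambda)=\operatorname{pr}^*\theta(z)$. Now (\ref{theta}), applied to the class $z\lambda$ on $B\times BC_p$, reads
$$\varphi f(z\lambda)=f(z\lambda)+(p-1)\operatorname{pr}^*\theta(z).$$
Applying $r$, we find $\varphi\theta(z)=p\,\theta(z)$.

Since $\pi_0\Sigma\K(F)=0$, the class $\theta(z)$ restricts to zero at every point of $B$. Each positive homotopy group of $\gl W$ is killed by a power of $p$. For $B$ finite it follows that $p^N\theta(z)=0$ for some $N$. Then $\varphi^N\theta(z)=0$, and so $\theta(z)=0$.
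\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
We first find a finite complex $B$ and a class $z\in(\Sigma\K(F))^0(B)$ with $\iota b(z)\neq0$. Recall that the complex J-homomorphism maps $\pi_{2p-3}\Sigma ku$ onto $\pi_{2p-3}\Sph=\ZZ/p$ \cite{Ad}, and that this group injects into $\pi_{2p-3}W=\overline\FF_p$.

For $p=2$, take $B=S^1$ and let $z$ be the suspension of $1\in\pi_0\K(F)$.

For $p$ odd, a primitive $p$-th root of unity gives a Bott element $\beta\in\pi_2(\K(F);\ZZ/p)$, which maps to a generator of $\pi_2(ku;\ZZ/p)$. Let $B$ be the mod $p$ Moore space with top cell in dimension $2p-3$, and let $z$ be the suspension of $\beta^{p-2}$. Then $\iota b(z)\in\pi_{2p-3}(\gl W;\ZZ/p)$ is the reduction of a nonzero element of $\pi_{2p-3}W=\overline\FF_p$. So it is nonzero.

Now suppose that $e=0$. By (\ref{fiber}), we have $\iota b=(\varphi-1)f$ for some $f:\Sigma\K(F)\to\gl W$. Lemma \ref{fixed} then gives $\iota b(z)=0$, a contradiction. Hence $e\neq0$, and Lemma \ref{vanish} supplies its other properties.

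Finally, let $F$ be finite, local or global. If $e=E_F(g)$, then $g$ is trivial in $\Gamma_F$ by Proposition \ref{kernel}, so $e=0$. Thus $e$ is not in the image of $E_F$.
\end{proof}

\begin{remark}
Two questions remain open. We do not know whether $E_F$ is onto $\Pi_p(F)$ when $F$ contains no primitive $p$-th root of unity. Also, the class $e$ dies in $[\K(F),\gl W]$, so one may ask whether the pro-$p$ part of $E_F$ becomes an isomorphism once $\Sph$ is replaced by $W$.
\end{remark}

\end{document}
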